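\documentclass[a4paper,leqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EC}{\widehat{\mathbb{C}}}
\newcommand{\MJ}{\mathcal{J}}
\newcommand{\MF}{\mathcal{F}}
\newcommand{\MP}{\mathcal{P}}
\newcommand{\MS}{\mathcal{S}}
\newcommand{\MW}{\mathcal{W}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Rigidity of carpet Julia sets]{Quasisymmetric rigidity of carpet Julia sets without round uniformization}
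\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a rational map whose Julia set is a Sierpi\'nski carpet of area zero, whose Fatou components have square-summable diameters, and whose periodic Fatou components are attracting. We prove that the quasisymmetry group of the Julia set is finite, that every quasisymmetric map onto another Julia set intertwines the two dynamics, and that such a map is M\"obius when both postcritical sets are finite in the Fatou sets. This covers all semi-hyperbolic and all Collet--Eckmann carpets. We also prove the conjecture of Qiu, Yang and Zeng that semi-hyperbolicity is a quasisymmetric invariant of carpet Julia sets, and determine which semi-hyperbolic carpets are equivalent to round ones.
\end{abstract}

\subjclass[2020]{Primary: 37F10; Secondary: 30L10, 37F31}
\keywords{Sierpi\'nski carpet; Julia sets; quasisymmetric rigidity; semi-hyperbolic}

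\maketitle
\tableofcontents

\section{Introduction}

\subsection{Quasisymmetric rigidity}

Let $\eta$ be a self-homeomorphism of $[0,\infty)$. An embedding $\xi$ between metric spaces is \emph{$\eta$-quasisymmetric} if
\[
\frac{d(\xi(x),\xi(y))}{d(\xi(x),\xi(z))}\le\eta\Big(\frac{d(x,y)}{d(x,z)}\Big)
\]
whenever $x\ne z$. A \emph{carpet} is a set $S=\EC\setminus\bigcup_{i\ge1}D_i$ without interior, where the \emph{holes} $D_i$ are Jordan domains with disjoint closures and diameters tending to zero. The curves $\partial D_i$ are its \emph{peripheral circles}, and $S$ is \emph{round} if they are all round. Any two carpets are homeomorphic \cite{Why58}, but their quasisymmetric geometry tends to be rigid.

Bonk, Lyubich and Merenkov \cite{BLM16} proved that a quasisymmetric map between carpet Julia sets of postcritically finite rational maps is M\"obius, and that each of these carpets has a finite quasisymmetry group. Qiu, Yang and Zeng \cite[Theorems 1.4 and 1.5]{QYZ19} extended this to maps satisfying both of the following conditions:

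(SH) $f$ is \emph{semi-hyperbolic}: it has no parabolic cycle and no recurrent critical point in its Julia set;

($\Omega$) no $\omega$-limit set of a critical point of $f$ meets a peripheral circle.

\noindent Both proofs move the problem to a round carpet by Bonk's uniformization theorem \cite{Bon11}, and then apply Merenkov's rigidity theorems for Schottky maps \cite{Mer14}. The first step is what ($\Omega$) is used for. The second needs local porosity, which comes from (SH).

The subject has since developed in several directions. Merenkov and Shen \cite{MS26} studied quasiregular maps of carpet Julia sets. In the postcritically finite setting, Merenkov \cite{Mer26} distinguished carpet Julia sets locally from convex cocompact limit sets, and Gao, Yang and Zeng \cite{GYZ26} proved rigidity for all McMullen maps. Ntalampekos \cite{Nta25} characterized the quasiconformal images of Schottky sets, and Luo and Ntalampekos \cite{LN26} decided which geometrically finite Julia sets are among them. To our knowledge, the rigidity results of \cite{QYZ19} have remained the most general ones for carpet Julia sets. This leaves two questions, the second of which is conjectured in \cite{QYZ19} to have a positive answer.

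(Q1) Does rigidity persist when the carpet has no round model, or is not porous?

(Q2) If a carpet Julia set is quasisymmetrically equivalent to that of a semi-hyperbolic map, must its own map be semi-hyperbolic?

\subsection{Statement of the main results}

We call a carpet \emph{summable} if it has area zero and the spherical diameters of its holes are square-summable. Let $\MS$ be the class of rational maps whose Julia set is a summable carpet and whose periodic Fatou components are all attracting (possibly super-attracting). Nothing is assumed about the shapes or mutual distances of the holes, or about the critical orbits in the Julia set.

\begin{thm}\label{main}
Let $f\in\MS$, let $g$ be any rational map, and let $\xi:\MJ_f\to\MJ_g$ be a quasisymmetric homeomorphism. Then:

$(1)$ every periodic Fatou component of $g$ is attracting;

$(2)$ there are integers $m'>m\ge0$ and $n\ge1$ with $(\deg g)^{m'-m}=(\deg f)^n$ and
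\begin{equation}\label{rel}
g^{m'}\circ\xi=g^{m}\circ\xi\circ f^{n}\quad\text{on }\MJ_f;
\end{equation}

$(3)$ if $\MP_f\cap\MF_f$ and $\MP_g\cap\MF_g$ are finite, then $\xi$ is the restriction of a M\"obius transformation, possibly orientation-reversing.
\end{thm}

\begin{thm}\label{finite}
For $f\in\MS$, the group of quasisymmetric self-homeomorphisms of $\MJ_f$ is finite. In particular, $\MJ_f$ is not quasisymmetrically equivalent to the limit set of a Kleinian group.
\end{thm}

The next theorem shows that ($\Omega$) can be deleted from the two theorems of \cite{QYZ19} quoted above, and (SH) weakened at the same time. Alternatively, one can keep ($\Omega$) and replace (SH) by area zero.

\begin{thm}\label{class}
A rational map $f$ with carpet Julia set belongs to $\MS$ in each of the following cases:

\textup{(a)} $f$ is topologically Collet--Eckmann, for instance semi-hyperbolic or Collet--Eckmann;

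\textup{(b)} $f$ satisfies $(\Omega)$ and $\MJ_f$ has area zero.
\end{thm}

The answer to (Q2) is affirmative.

\begin{thm}\label{semi}
Let $f$ be semi-hyperbolic with carpet Julia set. If $\MJ_g$ is quasisymmetrically equivalent to $\MJ_f$, then $g$ is semi-hyperbolic.
\end{thm}

By \cite[Theorem 1.1]{QYZ19}, condition ($\Omega$) guarantees a round model. We prove a converse, which applies to all semi-hyperbolic maps. It shows that Schottky maps are not available for the semi-hyperbolic carpets left out of \cite{QYZ19}.

\begin{thm}\label{round}
Suppose that $\MJ_f$ is a carpet and that no recurrent critical point of $f$ has an $\omega$-limit set meeting a peripheral circle. Then $\MJ_f$ is quasisymmetrically equivalent to a round carpet if and only if $(\Omega)$ holds.
\end{thm}

Our replacement for uniformization is the following statement. It was known for carpets of area zero whose peripheral circles are uniformly relatively separated uniform quasicircles \cite[\S4]{BM13}.

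\begin{thm}\label{three}
An orientation-preserving quasisymmetric self-homeomorphism of a summable carpet which maps three different peripheral circles to themselves is the identity.
\end{thm}

One would like to have Theorems \ref{main}(2),(3) and \ref{finite} for every carpet Julia set, and we do not achieve this. Our proof does not treat maps $f$ with parabolic basins or Siegel disks, or Julia sets that are not summable. Note that Theorem \ref{main}(3) without an area hypothesis would rule out invariant line fields on the carpets concerned, since such a field gives a non-M\"obius deformation that is conformal on the Fatou set. The finiteness hypothesis in (3) cannot be omitted \cite[\S1.1]{BLM16}.

\subsection{Outline of the proofs and the organization of this article}

In \S\ref{s2} we prove Theorem \ref{three}. We measure paths by putting weights on the holes, as in Schramm's transboundary extremal length \cite{Sch95} and the carpet modulus of \cite{BM13}. Square-summability was used in this context by Ntalampekos \cite{Nta23}. Our observation is that the iterates of a self-map only permute the weights, so their $\ell^2$-norm stays constant. Nielsen's realization theorem then shows that periodic holes are fixed, and the mean ergodic theorem excludes the non-periodic ones.

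In \S\ref{s3} we show that the dynamics is uniformly expanding along the boundary of an attracting basin in any carpet Julia set, however the critical orbits approach it.

In \S\ref{s4} we blow up the carpet along a peripheral circle and apply Theorem \ref{three} to the limit. It follows that a quasisymmetry is affine on that circle in dynamical coordinates. The comparison of two blow-ups goes back to Levin \cite{Lev90} and is central in \cite{BLM16}, and the passage to tangent carpets is used in \cite{Mer14}. Here both are needed only along peripheral circles, which is why porosity plays no role.

In \S\ref{s5} we prove Theorems \ref{main} and \ref{finite}. In \S\ref{s6} we prove Theorems \ref{class}, \ref{semi} and \ref{round}.

\subsection{Notations}

$\bullet$ Rational maps have degree at least two, and $f^n$ is the $n$-th iterate. The Julia, Fatou and postcritical sets are $\MJ_f$, $\MF_f$ and $\MP_f$. We normalize so that $\infty\in\MF_f$.

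$\bullet$ Disks $B(x,r)$, distances and diameters are Euclidean unless stated otherwise. The letters $c,C$ denote positive constants that may change from line to line.

$\bullet$ A homeomorphism between carpets preserves peripheral circles and extends to a homeomorphism of $\EC$ taking holes to holes \cite{Why58}. Its orientation is that of the extension.

$\bullet$ For basic facts on quasisymmetric maps and on iteration we refer to \cite{Hei01} and \cite{Mil06}.

\section{A three-circle theorem for summable carpets}\label{s2}

\subsection{Estimates along polygonal paths}

Let $\gamma$ be a polygonal path and $Z\subset\C$ a disk. For any set $E$, the parameters $t$ for which a given segment of $\gamma+t$ meets $E$ lie in a strip of width $\diam E$. Hence
\begin{equation}\label{strip}
\area\{t\in Z:(\gamma+t)\cap E\ne\emptyset\}\le C(\gamma,Z)\diam E .
\end{equation}

\begin{lema}[Images of generic paths]\label{line}
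Let $S\subset\C$ be compact of area zero, let $a\in S$, and let $H_1,\dots,H_N:S\to\C$ be quasisymmetric near each point of $S\setminus\{a\}$. If $\gamma$ is a polygonal path, then for almost every $t\in\C$ the image of $S\cap(\gamma+t)$ under $(H_1,\dots,H_N)$ has zero length in $\C^N$.
\end{lema}

\begin{proof}
Covering $S\setminus\{a\}$ by countably many compact sets, we may assume that each $H_n$ is $\eta$-quasisymmetric on $S$. Let $x_1,\dots,x_M$ be a maximal $r$-separated subset of $S$. Put $B_j=B(x_j,r)$, $\delta_{j,n}=\diam H_n(S\cap B_j)$ and $\delta_j=\sum_n\delta_{j,n}$.

For $k\ne j$ we have $\delta_{j,n}\le2\eta(1)|H_n(x_j)-H_n(x_k)|$. So for each $n$ the disks $B(H_n(x_j),\delta_{j,n}/(4\eta(1)))$ are disjoint. They stay in a bounded set, whence $\sum_j\delta_j^2\le C$ independently of $r$. The disks $B(x_j,r/2)$ are disjoint and lie in the $r$-neighborhood of $S$, so $Mr^2\to0$ as $r\to0$. By \eqref{strip},
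\[
\int_Z\ \sum_{B_j\cap(\gamma+t)\ne\emptyset}\delta_j\,dt\le Cr\sum_j\delta_j\le C(Mr^2)^{1/2}\longrightarrow0 .
\]
Along a sequence $r\to0$ the integrand tends to zero almost everywhere, which proves the lemma.
\end{proof}

We shall combine this with a simple remark. Let $u$ be a continuous real function on a path from $x$ to $y$. Suppose that the path is covered by countably many sets $E_i$ and one further set whose $u$-image has measure zero. Since the image of the path is an interval,
\begin{equation}\label{chain}
|u(x)-u(y)|\le\sum_i\diam u(E_i).
\end{equation}

\subsection{Periodic holes are fixed}

We prove a slightly stronger form of Theorem \ref{three}.

\begin{thm}\label{three2}
Let $H$ be an orientation-preserving self-homeomorphism of a summable carpet $S$ that maps three different peripheral circles to themselves. Suppose that $H$ is locally quasisymmetric on $S$, except possibly at one fixed point. Then $H=\id$.
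\end{thm}

Extend $H$ to $\EC$ and let $D_0,D_1,D_\infty$ be three fixed holes. We may assume $\infty\in D_\infty$. Lemma \ref{line} applies to any finite set of iterates of $H$. Also, $H$ permutes the bounded holes, so
\begin{equation}\label{const}
\sum_{E\ne D_\infty}(\diam H^n(E))^2\ \text{ is finite and independent of }n .
\end{equation}

\begin{lema}\label{periodic}
Every hole that is periodic under $H$ is fixed.
\end{lema}

\begin{proof}
Suppose that there is a cycle of holes of length at least two. Let $Q$ consist of this cycle, $D_1$ and $D_\infty$. Mark a point in each hole of $Q$, taking $\infty$ in $D_\infty$, and a point $b\in D_0$. Choose the extension of $H$ so that it permutes the marked points. Let $\Sigma$ be the sphere punctured at the marked points other than $b$, and let $\D\to\Sigma$ be the universal covering, with hyperbolic distance $d$. Fix a lift $\wt b$ of $b$, and let $\wt H$ be the lift of $H$ fixing $\wt b$.

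The set $K=\EC\setminus\bigcup_{E\in Q}E$ is a compact subset of $\Sigma$. Every hole $E\notin Q$ lifts homeomorphically to $\D$, and each lift has $d$-diameter at most $C\diam E$. For small holes this holds because the two metrics are comparable near $K$, and the remaining holes are finite in number.

Let $\tau\in\pi_1(\Sigma,b)$, regarded as a deck transformation, and represent it by a polygonal loop $\gamma$ in the interior of $K$. Let $Z$ be a disk about $0$ so small that $\gamma+t\subset K$ and $b+t\in D_0$ for $t\in Z$. Lift $\gamma+t$ to a path $\wt\gamma_t$ starting in the lift $\wt D_0$ of $D_0$ that contains $\wt b$. It ends in $\tau(\wt D_0)$. These paths stay in a compact set and the lifted holes have bounded diameter. Hence there is $M$ such that each hole has at most $M$ lifts meeting $\wt\gamma_t$, for all $t\in Z$.

Apply \eqref{chain} on $\wt\gamma_t$ to $u=d(\wt b,\wt H^n(\cdot))$. By Lemma \ref{line}, for almost every $t\in Z$,
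\[
d(\wt b,\wt H^n(\tau\wt b))\le2\diam_d\wt D_0+CM\sum_{E\cap(\gamma+t)\ne\emptyset}\diam H^n(E).
\]
Integrate over $Z$, and use \eqref{strip}, the Cauchy--Schwarz inequality and \eqref{const}. The left side is then bounded independently of $n$. Since $\wt H^n(\tau\wt b)=H_*^n(\tau)\wt b$ and the deck group is discrete, $\tau$ has a finite orbit under $H_*$. As $\pi_1(\Sigma,b)$ is finitely generated, $H_*$ has finite order.

The mapping class group of $(\Sigma,b)$ acts faithfully on $\pi_1(\Sigma,b)$, by the Dehn--Nielsen--Baer theorem and the Birman exact sequence \cite[Theorems 8.8 and 4.6]{FM12}. So $H$ has finite order as a mapping class of the sphere with all the marked points. By Nielsen's theorem \cite[Theorem 7.1]{FM12}, this class is represented by a conformal automorphism for some complex structure. The automorphism fixes three marked points, so it is the identity. Thus $H$ fixes every marked point, a contradiction.
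\end{proof}

\subsection{All holes are fixed}

\begin{proof}[Proof of Theorem \ref{three2}]
Let $X$ be the closure of the union of the fixed holes. We show that $X=\EC$. Then every hole is fixed, and $H=\id$ on $S$ because every point of $S$ is a limit of holes with diameters tending to zero.

Suppose that $O$ is a component of $\EC\setminus X$. Note that $\partial O\subset S$. For $y\in X$ let $[y]$ be the closed fixed hole containing $y$, if there is one, and $\{y\}$ otherwise. If $\partial O$ were contained in a single $[y]$, then $O$ would be all of the connected set $\EC\setminus[y]$, which is impossible because there are three fixed holes. So there are $y_0,y_1\in\partial O$ with $[y_0]\cap[y_1]=\emptyset$.

Let $X_j$ be the closure of the union of the fixed holes meeting $B(y_j,s)$. This set is $H$-invariant, contains $X\cap B(y_j,s)$, and shrinks to $[y_j]$ as $s\to0$. Fix $s$ with $X_0\cap X_1=\emptyset$, and a Lipschitz function $u$ with $u=j$ on $X_j$. Put
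\[
u_N=\frac1N\sum_{n=0}^{N-1}u\circ H^n,\qquad \rho_N(E)=\frac1N\sum_{n=0}^{N-1}\diam H^n(E).
\]
Then $u_N=j$ on $X_j$, and $\diam u_N(E)\le C\rho_N(E)$. Let $\mathcal N$ be the set of holes that are not fixed. By Lemma \ref{periodic} all orbits in $\mathcal N$ are infinite, so $\ell^2(\mathcal N)$ contains no non-zero invariant vector. The mean ergodic theorem gives $\|\rho_N\|_{\ell^2(\mathcal N)}\to0$.

Choose a polygonal path $\gamma$ made of three parts: a segment in $B(y_0,s)$ from a fixed hole to $O$, a path in $O$, and a segment in $B(y_1,s)$ from $O$ to a fixed hole. For $t$ in a small disk $Z$ about $0$, the path $\gamma+t$ has the same description. It therefore contains a subpath from $X_0\cap S$ to $X_1\cap S$ whose interior lies in $O$, and this subpath meets no fixed hole. By Lemma \ref{line} and \eqref{chain},
\[
1\le C\sum_{E\in\mathcal N,\ E\cap(\gamma+t)\ne\emptyset}\rho_N(E)\qquad\text{for almost every }t\in Z.
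\]
Integrating, we obtain $\area Z\le C\sum_{E\in\mathcal N}\rho_N(E)\diam E\le C\|\rho_N\|_{\ell^2(\mathcal N)}\to0$. This contradiction proves Theorem \ref{three2}, and with it Theorem \ref{three}.
\end{proof}

\section{Dynamics on the boundaries of Fatou components}\label{s3}

\begin{lema}\label{nocrit}
If $\MJ_f$ is a carpet, no critical point of an iterate of $f$ lies on a peripheral circle. Hence no critical value does either.
\end{lema}

\begin{proof}
The preimage of a peripheral circle under $f^n$ is a finite union of disjoint peripheral circles. At a critical point it would contain a star with at least four arms.
\end{proof}

Let $D$ be a hole of a carpet $S\subset\C$. We call $\Gamma=\partial D$ \emph{expanding}, with data $(F,\alpha,d)$, if $F$ is holomorphic on a neighborhood $N$ of $\Gamma$, $\alpha:\R/\Z\to\Gamma$ is a quasisymmetric homeomorphism, $d\ge2$ is an integer, and
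\[
F^{-1}(S)=S\cap N,\quad F^{-1}(D)=D\cap N,\quad F(\alpha(t))=\alpha(dt),\quad |(F^n)'|\ge c\lambda^n\text{ on }\Gamma
\]
for some $\lambda>1$ and all $n\ge0$. In that case there is $r_0>0$ such that, for all $x\in\Gamma$ and $n\ge0$, the inverse branch of $F^n$ taking $F^n(x)$ to $x$ is univalent on $B(F^n(x),r_0)$ and respects $S$ and $D$. Koebe's theorems apply to these branches with uniform constants.

\begin{prop}[Peripheral circles are expanding]\label{expand}
Suppose that $\MJ_f$ is a carpet and that every periodic Fatou component of $f$ is fixed and attracting. Write $d_W=\deg(f|_W)$ for each Fatou component $W$. Then there are positively oriented parametrizations $\alpha_W:\R/\Z\to\partial W$ with
\begin{equation}\label{param}
f(\alpha_W(t))=\alpha_{f(W)}(d_Wt)
\end{equation}
and the following property. If $U=f^a(W)$ is fixed, then $\partial W$ is expanding with data $(F_W,\alpha_W,d_U)$, where $f^a\circ F_W=f^{a+1}$.
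\end{prop}

The use of Ma\~n\'e's theorem for an external map in the proof is modeled on \cite{CR}.

\begin{proof}
Let $U$ be a fixed component and $\chi:\EC\setminus\ol\D\to\EC\setminus\ol U$ a conformal map, extended to the boundary. The other components of $f^{-1}(U)$ have closures disjoint from $\ol U$. Hence $A=\chi^{-1}\circ f\circ\chi$ is defined on an outer collar of $\partial\D$ and takes it outside $\ol\D$. By reflection $A$ is holomorphic near $\partial\D$. It restricts to an analytic covering of $\partial\D$ of degree $d_U\ge2$ without critical points.

Suppose that a cycle of $A|_{\partial\D}$ is not repelling. Its multiplier lies in $(0,1]$, so it attracts an open set, which by symmetry we may take outside $\ol\D$. Applying $\chi$, we get an open set whose $f$-orbits stay outside $\ol U$ and converge to a cycle on $\partial U$. This set lies in $\MF_f$, and its orbits enter a periodic component $V\ne U$ with $\ol V\cap\ol U\ne\emptyset$. That is impossible in a carpet.

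Ma\~n\'e's theorem \cite{Man85} states that a $C^2$ circle covering of degree at least two, with no critical points and only repelling cycles, is uniformly expanding. It therefore applies to $A$. On the inner side, $f|_U$ is conjugate to a Blaschke product with an attracting fixed point in $\D$, which is also expanding on $\partial\D$. Joining thin inner and outer collars, we obtain $k\ge1$ and annuli $\partial U\subset N'\Subset N$ such that $f^k:N'\to N$ is an unbranched covering. This map strictly expands the hyperbolic metric of $N$, so $|(f^n)'|\ge c\lambda^n$ on $\partial U$.

The Blaschke product is topologically conjugate on the circle to $t\mapsto d_Ut$, which gives $\alpha_U$. Any short arc of $\partial U$ is mapped to an arc of definite size by an iterate with bounded distortion. It follows in the usual way that $\alpha_U$ is quasisymmetric.

Define the other $\alpha_W$ inductively by lifting, so that \eqref{param} holds. By Lemma \ref{nocrit} they are locally quasisymmetric, hence quasisymmetric, and $f^a$ is an unbranched covering from an annular neighborhood of $\partial W$ to one of $\partial U$. The map $f^{a+1}$ lifts through this covering near $\partial W$, since its degree on $\partial W$ is a multiple of that of $f^a$. The lift $F_W$ fixing $\alpha_W(0)$ has all the required properties.
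\end{proof}

\section{Rigidity along an expanding circle}\label{s4}

Throughout this section, $S\subset\C$ is a summable carpet and $\Gamma=\partial D$ is expanding with data $(F,\alpha,d)$.

\subsection{Tangent carpets}

\begin{lema}[Tangents are summable]\label{tangent}
There is $\kappa>0$ with the following property. If $x_k\in\Gamma$ and $r_k\to0$, then a subsequence of $S_k=(S-x_k)/r_k$ converges, in the Hausdorff sense on bounded sets, to a set $T\subset\C$ such that $T\cup\{\infty\}$ is a summable carpet. Three holes of this carpet have closures in $B(0,1)$ and each contain a disk of radius $\kappa$.
\end{lema}

\begin{proof}
We first claim that for $x\in\Gamma$ and all small $r$, with uniform constants,

(i) $\sum(\diam E)^2\le Cr^2$, where the sum is over the holes $E\ne D$ meeting $B(x,r)$;

(ii) $B(x,r/2)$ contains three holes, each containing a disk of radius $cr$.

\noindent Choose $\delta<r_0/4$ so that every hole other than $D$ that comes within $\delta$ of $\Gamma$ has diameter less than $r_0/4$. Choose $n$ so that $r|(F^n)'(x)|$ is comparable to $\delta$ and $F^n(B(x,r))\subset B(F^n(x),\delta)$. The holes in (i) are the images of distinct holes in $B(F^n(x),r_0/2)$ under an inverse branch whose derivative is comparable to $r$. So (i) follows from the summability of $S$. By compactness, every disk of a fixed radius centered on $\Gamma$ contains three holes of definite inradius. Pulling these back gives (ii).

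Let $n_k$ be the largest $n$ with $r_k|(F^n)'(x_k)|\le1$, and set
\[
L_{k,j}(z)=F^{n_k-j}(x_k+r_kz).
\]
For fixed $j$ and large $k$, the number $|L_{k,j}'(0)|$ is at most $C\lambda^{-j}$ and is bounded below in terms of $j$. By Koebe's theorem $L_{k,j}$ is univalent on $B(0,R_j)$, where $R_j=c\lambda^j$, and on this disk $S_k=L_{k,j}^{-1}(S)$. Along a subsequence, $L_{k,j}$ converges for each $j$ to a univalent map $L_j$, with $L_j(0)\in\Gamma$ and $L_j=F\circ L_{j+1}$. Then $S_k\to T$, where $T\cap B(0,R_j)=L_j^{-1}(S)$. In particular $T$ has area zero.

The sets $L_j^{-1}(D)$ fit together to form the limit $D_\infty$ of $(D-x_k)/r_k$. Since $\Gamma$ is a quasicircle, compactness of normalized quasiconformal maps shows that $D_\infty$ is the image of a half-plane under a quasiconformal homeomorphism of $\C$. So $D_\infty$ is a Jordan domain in $\EC$ with $\infty$ on its boundary.

On any fixed disk, $(L_j-L_j(0))/L_j'(0)$ tends to the identity as $j\to\infty$, while $L_j'(0)\to0$. By (i), all other components of $\C\setminus T$ are therefore bounded conformal copies of holes of $S$. The closures of all the components are pairwise disjoint, and the bounded components meeting $B(0,R)$ satisfy $\sum(\diam E)^2\le CR^2$ for every $R$. If $2^i\le\dist(0,E)<2^{i+1}$, the spherical diameter of $E$ is at most $C4^{-i}\diam E$. These holes contribute at most $C4^{-i}$ to the sum of squared spherical diameters. Thus $T\cup\{\infty\}$ is a summable carpet. The last assertion follows from (ii).
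\end{proof}

\subsection{Maps close to the identity}

Fix $\varepsilon=\min\{\kappa/2,1/8\}$. Let $H$ be a homeomorphism between subsets of $S$. A pair $(x,r)$ with $x\in\Gamma$ is \emph{good} for $H$ if $|H-\id|\le\varepsilon r$ on $S\cap B(x,r)$.

\begin{lema}[Closeness improves]\label{key}
For every $\eta$ there are $R\ge4$ and $r_1>0$ with the following property. Let $x\in\Gamma$ and $r\le r_1$, and let $H$ be an $\eta$-quasisymmetric homeomorphism between two subsets of $S$ which both contain $S\cap B(x,Rr)$. If $(x,r)$ is good, then
\[
|H-\id|\le\varepsilon r/4\quad\text{on }S\cap B(x,4r).
\]
\end{lema}

\begin{proof}
Otherwise there are counterexamples $(x_k,r_k,H_k)$ with $r_k\to0$ and with constants $R$ tending to infinity. Rescale them to maps of subsets of $S_k$, and let $T$ be a limit from Lemma \ref{tangent}. The rescaled maps move $0$, and a point of $S_k$ of modulus $1/2$, by at most $1/8$. So they and their inverses are uniformly bounded and equicontinuous on bounded sets. A subsequence converges to a quasisymmetric homeomorphism $H:T\to T$ with $|H-\id|\le\varepsilon$ on $T\cap B(0,1)$. Setting $H(\infty)=\infty$ gives a homeomorphism of $T\cup\{\infty\}$.

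Let $E$ be one of the three holes in Lemma \ref{tangent}, with $B(z,\kappa)\subset E$. The restriction $H|_{\partial E}$ is homotopic to the inclusion in $\C\setminus\{z\}$. Hence the peripheral circle $H(\partial E)$ winds once positively around $z$. It must be $\partial E$ itself, with the same orientation. Theorem \ref{three2}, with exceptional point $\infty$, gives $H=\id$. This contradicts the choice of $H_k$.
\end{proof}

\begin{cor}\label{spread}
Given $\eta$ and $\rho>0$, there is $r_*>0$ with the following property. Let $x_0\in\Gamma$, and let $H$ be an $\eta$-quasisymmetric homeomorphism between two subsets of $S$ containing $S\cap B(x_0,\rho)$. If one pair $(x,r)$ with $x\in\Gamma\cap B(x_0,r_*)$ and $r\le r_*$ is good, then all such pairs are good. In that case $H=\id$ on $\Gamma\cap B(x_0,r_*)$.
\end{cor}

\begin{proof}
Take $r_*=\min\{r_1,\rho/(R+1)\}$. By Lemma \ref{key}, if a pair $(x,r)$ in this range is good, so is $(y,s)$ whenever $y\in\Gamma$, $|y-x|\le2r$ and $r/4\le s\le2r$. We can thus raise the radius to $r_*$, change the center, and lower the radius again.
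\end{proof}

\subsection{Quasisymmetries are affine on the circle}

Let $\Gamma'$ be an expanding circle, with data $(G,\beta,e)$, of another carpet $S'\subset\C$. We do not assume $S'$ summable. A \emph{local quasisymmetry} is a map $\phi$ from a neighborhood of $\Gamma$ in $S$ to $S'$ such that $\phi(\Gamma)\subset\Gamma'$ and each point has a neighborhood in $S$ mapped quasisymmetrically onto an open subset of $S'$. Two local quasisymmetries $\phi_1,\phi_2$ \emph{agree strongly} at $x\in\Gamma$ if $\phi_1(x)=\phi_2(x)$ and all pairs $(x,r)$ with small $r$ are good for the germ of $\phi_2^{-1}\circ\phi_1$ fixing $x$.

\begin{lema}[Unique continuation]\label{unique}
Two local quasisymmetries that agree strongly at one point of $\Gamma$ coincide on $\Gamma$.
\end{lema}

\begin{proof}
Let $Y\subset\Gamma$ be the set of points of strong agreement, and let $x_0\in\ol Y$. Then $\phi_1(x_0)=\phi_2(x_0)$, so $\phi_2^{-1}\circ\phi_1$ is a quasisymmetric homeomorphism between two neighborhoods of $x_0$ in $S$. It has good pairs of arbitrarily small radius centered arbitrarily near $x_0$. By Corollary \ref{spread}, $x_0$ is interior to $Y$. So $Y$ is open and closed in $\Gamma$.
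\end{proof}

\begin{prop}\label{affine}
For every local quasisymmetry $\phi$ there are $m'>m\ge0$ and $n\ge1$ such that
\begin{equation}\label{circle}
G^{m'}\circ\phi=G^m\circ\phi\circ F^n\quad\text{on }\Gamma .
\end{equation}
Moreover $\beta^{-1}\circ\phi\circ\alpha(t)=qt+b$, where $q$ is a non-zero integer and $b$ is rational.
\end{prop}

\begin{proof}
Let $\psi$ be the inverse branch of $F$ at the repelling fixed point $p=\alpha(0)$. Take a small disk $B$ about $p$ such that $\psi$ is univalent on the doubled disk $2B$, $\psi(2B)\subset2B$, and $\phi$ maps $S\cap2B$ quasisymmetrically onto an open subset of $S'$. Put $\delta_k=\diam\phi(\psi^k(S\cap B))$, so that $\delta_k\to0$. Fix a small $c_0>0$, and for large $k$ let $m_k$ be the largest $m$ with $\delta_k|(G^m)'(\phi(p))|\le c_0$. Then $m_k\to\infty$, and $G^{m_k}$ is univalent with bounded distortion on $B(\phi(p),2\delta_k)$. The maps
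\[
h_k=G^{m_k}\circ\phi\circ\psi^k:S\cap B\to S'
\]
are uniformly quasisymmetric, and the diameters of their images are bounded above and below. Hence the $h_k$ and their inverses are equicontinuous.

The set $\psi^k(B)$ contains a disk about $p$ of radius comparable to its diameter. As $\phi$ is quasisymmetric and open, $\phi(\psi^k(S\cap B))$ contains $S'\cap B(\phi(p),c\delta_k)$ for large $k$. So the image of $h_k$ contains $S'\cap B(h_k(p),\rho')$, with $\rho'>0$ independent of $k$.

Pass to a uniformly convergent subsequence, and take two large indices $k<l$ in it with $m_k<m_l$. Then $H=h_k^{-1}\circ h_l$ is an $\eta$-quasisymmetric homeomorphism between two sets containing $S\cap B(p,\rho)$, where $\eta$ and $\rho$ do not depend on $k,l$. It is as close to the identity as we wish, so we may assume that $(p,r_*)$ is good. By Corollary \ref{spread} and Lemma \ref{key}, $H(p)=p$ and
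\[
|H-\id|\le\varepsilon s/16\quad\text{on }S\cap B(p,s)\text{ for all small }s.
\]
Put $n=l-k$, $\phi_1=G^{m_l}\circ\phi$ and $\phi_2=G^{m_k}\circ\phi\circ F^n$. Near $p$ we have $\phi_2^{-1}\circ\phi_1=\psi^l\circ H\circ\psi^{-l}$. Conformal conjugation changes the constant $\varepsilon/16$ by a factor tending to $1$ as $s\to0$. Thus $\phi_1$ and $\phi_2$ agree strongly at $p$, and Lemma \ref{unique} gives \eqref{circle} with $m=m_k$ and $m'=m_l$.

Let $\Phi:\R\to\R$ be a lift of $\beta^{-1}\circ\phi\circ\alpha$. It is locally injective, so $\Phi(t+1)=\Phi(t)+q$ with $q\in\Z\setminus\{0\}$. By \eqref{circle}, $e^{m'}\Phi(t)-e^m\Phi(d^nt)$ is a constant integer. Setting $t=0$ shows that $b=\Phi(0)$ is rational. The function $\Psi=\Phi-b$ satisfies $\Psi(d^nt)=e^{m'-m}\Psi(t)$, and $t=1$ gives $e^{m'-m}=d^n$. Since $\Psi(t)-qt$ is bounded,
\[
\Psi(t)=\lim_{j\to\infty}d^{-nj}\Psi(d^{nj}t)=qt.\qedhere
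\]
\end{proof}

\section{Quasisymmetric rigidity of carpet Julia sets}\label{s5}

Let $f,g,\xi$ be as in Theorem \ref{main}. Then $\MJ_g$ is a carpet. After passing to iterates, all periodic Fatou components of $f$ and $g$ are fixed. After conjugating $g$ by $z\mapsto\bar z$ if necessary, $\xi$ preserves orientation. It is enough to treat this case.

\subsection{The Fatou components of $g$}

\begin{lema}\label{gattr}
Every fixed Fatou component $V$ of $g$ is attracting.
\end{lema}

\begin{proof}
Write $\partial V=\xi(\partial W)$. By Lemma \ref{nocrit}, $\xi^{-1}\circ g\circ\xi$ is a local quasisymmetry from the expanding circle $\partial W$ of $\MJ_f$ to itself. By Proposition \ref{affine}, the quasisymmetric map $\theta=\xi\circ\alpha_W$ satisfies
\[
g(\theta(t))=\theta(qt+b),\qquad q=\deg(g|_V),\quad b\in\mathbb Q .
\]
If $q=1$, an iterate of $g$ is the identity on $\partial V$, which is absurd. So $V$ is not a rotation domain. If $V$ is parabolic, there is a fixed point $p=\theta(t_0)$ with $g'(p)=1$, and $g^n(\theta(t_0+s))=\theta(t_0+q^ns)$. By quasisymmetry there is $n$ such that $|g^n(z)-p|\ge2|z-p|$ for all $z\in\partial V$ near $p$. This contradicts $(g^n)'(p)=1$.
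\end{proof}

Proposition \ref{expand} now applies to $g$ as well. Denote its parametrizations by $\beta_V$. By Proposition \ref{affine}, whenever $\xi(\partial W)=\partial V$,
\begin{equation}\label{rot}
\beta_V^{-1}\circ\xi\circ\alpha_W\ \text{ is a rotation of }\R/\Z .
\end{equation}

\subsection{Reduction to M\"obius transformations}

The following surgery is due to McMullen \cite{McM88}. We include the short proof in our setting.

\begin{lema}\label{surgery}
Let $f$ be as in Proposition \ref{expand}. There are a rational map $f_0$ and a quasiconformal map $h_f:\EC\to\EC$ such that $h_f(\MJ_f)=\MJ_{f_0}$, $h_f\circ f=f_0\circ h_f$ on $\MJ_f$, the periodic Fatou components of $f_0$ are fixed and attracting, and $\MP_{f_0}\cap\MF_{f_0}$ is finite. Moreover $h_f$ matches the critical points in the two Julia sets.
\end{lema}

\begin{proof}
Let $\MW$ be the finite set of Fatou components in the forward orbits of those containing critical points. For $W\in\MW$, extend $e^{2\pi it}\mapsto\alpha_W(t)$ to a homeomorphism $\chi_W:\ol\D\to\ol W$, quasiconformal on $\D$. Replace $f$ on $W$ by $z\mapsto\chi_{f(W)}(\chi_W^{-1}(z)^{d_W})$. By \eqref{param} and the removability of quasicircles, the new map is quasiregular.

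Take the conformal structure induced by $\chi_W$ on each $W\in\MW$, its pullback by $f$ on the other components, and the standard structure on $\MJ_f$. This structure is invariant and has bounded dilatation. Let $h_f$ straighten it, and let $f_0$ be the resulting rational map. The set $h_f(\MF_f)$ is a dense union of super-attracting basins, so it equals $\MF_{f_0}$. Its only critical points are among the points $h_f(\chi_W(0))$, which have finite orbits. The last assertion follows from Lemma \ref{nocrit}.
\end{proof}

If $\MP_f\cap\MF_f$ is already finite, we take $f_0=f$ and $h_f=\id$. We choose $g_0$ and $h_g$ in the same way.

\begin{prop}\label{mob}
The map $\xi_0=h_g\circ\xi\circ h_f^{-1}:\MJ_{f_0}\to\MJ_{g_0}$ extends to a M\"obius transformation, and
\begin{equation}\label{rel0}
g_0^{m'}\circ\xi_0=g_0^m\circ\xi_0\circ f_0^n\quad\text{on }\EC
\end{equation}
for some $m'>m\ge0$ and $n\ge1$.
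\end{prop}

\begin{proof}
The map $\xi_0$ is quasisymmetric, and $\MJ_{f_0}$ has area zero. As $\MP_{f_0}\cap\MF_{f_0}$ is finite, the Fatou components of $f_0$ have Riemann maps in which $f_0$ is a power map on every component \cite[Lemma 4.1]{QYZ19}. Their boundary values satisfy \eqref{param} for $f_0$, and so do the maps $h_f\circ\alpha_W$. These two families differ by rotations. Indeed, an orientation-preserving circle homeomorphism commuting with $t\mapsto dt$, $d\ge2$, is a rotation, and lifts of rotations are rotations. The same holds for $g_0$.

By \eqref{rot}, $\xi_0$ therefore extends conformally to each Fatou component of $f_0$. The diameters of the holes tend to zero, so the extension is a homeomorphism of $\EC$. Let $N$ be a bounded neighborhood of $\MJ_{f_0}$ with bounded image. Then $\xi_0'\in L^2(N\setminus\MJ_{f_0})$. By Lemma \ref{line}, on almost every horizontal or vertical line the points of $\MJ_{f_0}$ have an image of zero length. On such a line,
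\[
|\xi_0(z)-\xi_0(w)|\le\int_{[z,w]\setminus\MJ_{f_0}}|\xi_0'|\,ds\qquad\text{for }[z,w]\subset N .
\]
Thus $\xi_0\in W^{1,2}(N)$, and $\bar\partial\xi_0=0$ almost everywhere. By Weyl's lemma $\xi_0$ is conformal, hence M\"obius.

Let $U$ be a fixed component of $f$, let $\xi(\partial U)=\partial V$, and let $g^a(V)$ be fixed. Apply $g^a$ to \eqref{circle} for $\phi=\xi$, and use $g^a\circ G=g^{a+1}$ on $\partial V$. This gives a relation of the form \eqref{rel} on $\partial U$, hence \eqref{rel0} on $h_f(\partial U)$. Both sides of \eqref{rel0} are rational maps, so they agree everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) is Lemma \ref{gattr}. For (2), compare degrees in \eqref{rel0} and conjugate back by $h_f$ and $h_g$. For (3), apply Proposition \ref{mob} with $h_f=h_g=\id$.
\end{proof}

\subsection{The group of quasisymmetries is finite}

\begin{proof}[Proof of Theorem \ref{finite}]
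By Proposition \ref{mob} with $g=f$, the orientation-preserving quasisymmetries of $\MJ_f$ are conjugate by $h_f$ to the group $\mathcal G$ of orientation-preserving M\"obius transformations preserving $\MJ_{f_0}$. This group is closed, and each $M\in\mathcal G$ satisfies a relation $f_0^{m+n}\circ M=f_0^m\circ M\circ f_0^n$.

As in \cite{LP97}, we use the measure of maximal entropy $\mu$ of $f_0$. For each $n\ge1$ it is the unique non-atomic probability measure $\nu$ with $(f_0^n)^*\nu=(\deg f_0)^n\nu$ \cite{Lyu83}. Pulling $\mu$ back by both sides of the relation shows that $\nu=M^*\mu$ satisfies this equation. So $\mathcal G$ preserves $\mu$. A divergent sequence of M\"obius transformations has a subsequence tending to a constant off one point, and cannot preserve a non-atomic probability measure. Hence $\mathcal G$ is compact.

An element of $\mathcal G$ close to the identity maps each of three given closed holes to itself. It then has three fixed points by Brouwer's theorem, and is the identity. So $\mathcal G$ is also discrete, hence finite. The full group of quasisymmetries is at most twice as large. Finally, a Kleinian group with carpet limit set acts on that set as an infinite group of quasisymmetries.
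\end{proof}

\section{Applications to classes of rational maps}\label{s6}

\subsection{Summable carpet Julia sets}

The topological Collet--Eckmann condition is equivalent to \emph{exponential shrinking} \cite{PRS03}: there are $r>0$ and $\lambda>1$ such that, for $x\in\MJ_f$ and $n\geq 1$, every component of $f^{-n}(B(x,r))$ has diameter at most $C\lambda^{-n}$. The condition holds for semi-hyperbolic maps and for Collet--Eckmann maps (which by convention have no parabolic cycles). It forces all periodic Fatou components to be attracting. If $\MJ_f\ne\EC$, it also implies that $\MJ_f$ has upper box dimension less than two \cite{PR98,PU01}.

\begin{proof}[Proof of Theorem \ref{class}]
In case (b), there are no parabolic basins or Siegel disks, since parabolic points and boundaries of Siegel disks lie in the $\omega$-limit sets of critical points. The peripheral circles are uniform quasicircles by \cite[Theorem 1.1]{QYZ19}. So $(\diam W)^2\le C\area W$ for all bounded components $W$, and $f\in\MS$.

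In case (a), $\MJ_f$ has area zero and only the diameters need attention. We may assume that the periodic components are fixed and that one of them contains $\infty$. Let $B\Subset\MF_f$ be a forward invariant neighborhood of the attracting fixed points, and put $K_n=\EC\setminus f^{-n}(B)$. Some iterate $f^{n_0}$ maps every point at distance at least $r$ from $\MJ_f$ into $B$. By exponential shrinking, $K_{n+n_0}$ lies in the $C\lambda^{-n}$-neighborhood of $\MJ_f$. The bound on the box dimension shows that the spherical area of $K_n$ decays exponentially.

Let $\MW$ be as in the proof of Lemma \ref{surgery}, and choose a Riemann map $R_W:\D\to W$ for each $W\in\MW$. Any other component $W$ is mapped conformally onto a member of $\MW$ by the first iterate that takes it into $\MW$. Define $R_W$ by pulling back. On $\MW$, the map $f$ is represented by finitely many Blaschke products, which increase $1-|z|$ by at most a bounded factor. Hence there are $c,C>0$, independent of $W$, such that points $R_W(z)$ with $1-|z|\le2^{-i}$ need at least $ci-C$ iterations to reach $B$. Writing $a_i(W)=\area R_W(\{1-|z|\le2^{-i}\})$, we get
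\[
\sum_{W\notin\MW}a_i(W)\le C\vartheta^i\qquad(i\ge0)
\]
for some $\vartheta<1$.

By the mean value inequality, $|R_W'(z)|\le C2^ia_i(W)^{1/2}$ when $2^{-i-2}\le1-|z|\le2^{-i-1}$, and $|R_W'(z)|\le Ca_0(W)^{1/2}$ when $|z|\le1/2$. Integration along radii gives $\diam W\le C\sum_ia_i(W)^{1/2}$. By Minkowski's inequality,
\[
\Big(\sum_{W\notin\MW}(\diam W)^2\Big)^{1/2}\le C\sum_{i\ge0}\vartheta^{i/2}<\infty.\qedhere
\]
\end{proof}

\subsection{Invariance of semi-hyperbolicity}

We use Ma\~n\'e's theorem \cite{Man93}, in the form given in \cite[Theorem 2.6 and Lemma 2.7]{QYZ19}. Suppose that $x\in\MJ_f$ is not parabolic and is not in the $\omega$-limit set of a recurrent critical point. Then there is a disk $Y$ about $x$ such that all components of $f^{-n}(Y)$ are simply connected and are mapped onto $Y$ with degree bounded independently of $n$.

\begin{proof}[Proof of Theorem \ref{semi}]
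By Theorem \ref{class}, $f\in\MS$. Semi-hyperbolicity is unaffected by passing to an iterate, so we may use the setting of \S\ref{s5}. The map $g$ has no parabolic cycle by Lemma \ref{gattr}. By Lemma \ref{surgery}, $f_0$ is semi-hyperbolic, and it suffices to show that $g_0$ has no recurrent critical point in its Julia set.

After a M\"obius conjugation $\xi_0=\id$. With $\ell=m'-m$, induction on \eqref{rel0} gives
\[
g_0^{m+j\ell}=g_0^m\circ f_0^{jn}\qquad(j\ge0).
\]
Let $x\in\MJ_{g_0}$. Apply Ma\~n\'e's theorem for $f_0$ at the finitely many points of $g_0^{-m}(x)$. We obtain a disk $Y$ about $x$ such that $g_0^{m+j\ell}$ has bounded degree on all components of $g_0^{-(m+j\ell)}(Y)$, uniformly in $j$. Degrees do not decrease under further pullback, so the same bound holds for all iterates of $g_0$.

If $x$ were a recurrent critical point, we could pull $Y$ back along a return of $x$ to $Y$, then pull the resulting neighborhood of $x$ back along another return, and so on. Each step at least doubles the degree, which contradicts the bound.
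\end{proof}

\subsection{Equivalence to a round carpet}

\begin{proof}[Proof of Theorem \ref{round}]
Sufficiency is \cite[Theorem 1.1]{QYZ19}. Conversely, suppose that $\MJ_f$ is quasisymmetrically equivalent to a round carpet. The equivalence extends to a quasiconformal map $h$ of $\EC$ \cite[Proposition 5.1]{Bon11}, so the Fatou components are uniform quasidisks. We may assume $h(\infty)=\infty$.

There is no parabolic point. Such a point would lie on the boundary of only one component, and so would have one petal. That component would contain small sectors of opening arbitrarily close to $2\pi$, which a quasidisk cannot do.

Suppose that $x\in\partial W\cap\omega(z_0)$ for a Fatou component $W$ and a critical point $z_0$. Then $z_0\in\MJ_f$. Put $v=f(z_0)$ and choose $n_k$ with $f^{n_k}(v)\to x$. The next step follows \cite[Proposition 3.7]{QYZ19}. Let $Y$ be a disk about $x$ given by Ma\~n\'e's theorem, so small that $\partial W\not\subset Y$, and let $X_k=B(x,2|f^{n_k}(v)-x|)$. The radius is positive by Lemma \ref{nocrit}. Let $X_k'\subset Y_k'$ be the components of $f^{-n_k}(X_k)$ and $f^{-n_k}(Y)$ containing $v$. The degrees are bounded, so the modulus of $Y_k'\setminus\ol{X_k'}$ tends to infinity \cite[Lemma 2.5]{QYZ19}. The set $X_k'$ contains a preimage of $x$. This point lies on the boundary of a component $W_k$ of $f^{-n_k}(W)$, and $\partial W_k$ leaves $Y_k'$. Therefore
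\[
\dist(v,W_k)/\diam W_k\longrightarrow0 .
\]
By Lemma \ref{nocrit}, $v\notin\ol{W_k}$. So each component occurs only finitely often in the sequence, and $W_k$ shrinks to $v$.

Use local conformal coordinates at $z_0$ and $v$ in which $f(z)=z^p$, with $p\ge2$. Choose $r_k$ with $\dist(0,W_k)\ll r_k\ll\diam W_k$. As the $W_k$ are uniform quasidisks, there is a disk of radius $cr_k$ in $\{cr_k<|w|<r_k\}$ that misses $W_k$. The preimage of $W_k$ near $z_0$ consists of $p$ different Fatou components. Take two of them. Measured in the unit $r_k^{1/p}$, their distances from $0$ tend to zero, their diameters tend to infinity, and both miss a disk of definite radius inside the unit disk.

Apply the quasisymmetric map $h$ and rescale. We obtain pairs of disjoint round disks with the same three properties. But two disjoint disks that approach $0$ while their radii tend to infinity converge, along a subsequence, to complementary half-planes. They cannot both miss a disk of definite radius in a bounded region. This contradiction proves ($\Omega$).
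\end{proof}

\end{document}
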